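\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{corollary}[fact]{Corollary}
\newtheorem{proposition}[fact]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[fact]{Remark}
\newtheorem{example}[fact]{Example}
\newtheorem{discussion}[fact]{Discussion}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}

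\begin{document}

\begin{abstract}
We determine the integral Chow ring of $\cM_4$, the moduli stack of smooth complex curves of genus four. It is generated by the Chern classes of the Hodge bundle and two classes supported on the hyperelliptic locus, subject to fifteen explicit relations. First we calculate equivariant classes of loci of degenerate intersections of a quadric and a cubic surface. Then we use automorphism groups of special curves to show that no further relations exist, and we attach the hyperelliptic locus. As a consequence, the Chow ring embeds in the integral cohomology of the mapping class group.
\end{abstract}

\title[The integral Chow ring of $\cM_4$]{The integral Chow ring of the moduli stack of curves of genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intr}

A central problem in the intersection theory of moduli spaces, going back to Mumford \cite{mumford}, is to describe the Chow ring of the stack $\cM_g$ of smooth curves of genus $g\geq 2$. With rational coefficients the answer in low genus is small. For example, Faber \cite{faber4} proved that $A^*(\cM_4)\otimes\Q=\Q[\la_1]/(\la_1^3)$. With integer coefficients the automorphisms of curves produce torsion in arbitrarily high degree, and the ring has been known only for $g=2$ and $g=3$. In this paper we determine it for $g=4$. We work over $\C$.

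\medskip

Let $\la_1,\ldots,\la_4$ be the Chern classes of the Hodge bundle, and let $\eta\in A^2(\cM_4)$ be the class of the hyperelliptic locus $\cH$. We show that $A^*(\cM_4)$ is generated by these classes and one more class $\theta\in A^3(\cM_4)$, the push-forward of a generator of the Picard group of $\cH$. A complete list of relations is given in Theorem \ref{main}. There are fifteen of them, all of degree at most six. In particular,
$$A^2(\cM_4)\cong\Z\oplus\Z/4\oplus\Z/60,\qquad A^3(\cM_4)\cong(\Z/2)^2\oplus\Z/6\oplus\Z/180 .$$
We also prove that the integral cycle class map of $\cM_4$ is injective.

Integral Chow rings of quotient stacks were defined by Totaro \cite{totaro} and Edidin--Graham \cite{eg}. Vistoli \cite{vistoli} calculated the ring of $\cM_2$, and E.~Larson \cite{larson} that of $\overline{\cM}_2$. Hyperelliptic curves of any genus were treated in \cite{ef} and \cite{dlodd}. In genus three, Di Lorenzo, Fulghesu and Vistoli \cite{dfv} settled the non-hyperelliptic locus, and Pernice \cite{pernice} described $\overline{\cM}_3$ after inverting $6$. The work closest to ours is the recent calculation of $A^*(\cM_3)$ by Bishop \cite{bishop}. For arbitrary genus, Bishop and Zeng \cite{bz} found the order of $\la_g$ and integral forms of Mumford's relations. In genus four our presentation recovers their values for the orders of $\la_4$ and $\la_1^2-2\la_2$.

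The usual way to obtain such a presentation is to realize the stack as the quotient of an open set in a representation, and to account for all cycles supported on the complement. This is already long for plane quartics \cite{dfv}. A canonical curve of genus four is the intersection of a quadric and a cubic, which can degenerate in many more ways. We calculate instead the classes of only four kinds of degenerations: one singular point, two singular points, a plane in the quadric, and a conic in the curve. This is done in section \ref{loci}. The technique of integrating over resolutions of a few loci in the complement, and proving completeness of the resulting relations by a separate argument, was used by Feh\'er, N\'emethi and Rim\'anyi \cite{fnr} for the rational cohomology of moduli of binary forms. The classes coming from one singular point are those of \cite{fv} and \cite{dlci}. They suffice over $\Q$, but in our case they all vanish modulo $2$ and modulo $3$. The Hilbert scheme of two points, which we use for the second kind, plays a similar role in \cite{dfv}.

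In section \ref{moduli} we prove completeness by restricting to finite abelian groups of automorphisms. The idea of detecting equivariant classes on finite subgroups is Quillen's \cite{quillen}, and test families occur in \cite{larson} and \cite{bishop}. In general such restrictions have a kernel. Here the relations of section \ref{loci} are strong enough to force injectivity in all degrees $\geq3$. Finally we attach $\cH$, which has codimension two. At the primes $2$ and $5$ the Euler class argument of Atiyah and Bott \cite{ab} applies (see \cite{dv} for Chow rings). At the prime $3$ it fails, and we replace it with a calculation on the locus of Weierstrass points.

\section{Review on Chow rings of stacks of curves}\label{review}

All stacks below are smooth quotient stacks, and $A^*$ is the integral Chow ring of \cite{eg}. The formalism of \cite{fulton} is available for them. Pulling back to a torsor under a vector bundle is an isomorphism. If $i:Z\to X$ is a smooth closed substack, then $A^*(X)\to A^*(X\setminus Z)$ is surjective with kernel $i_*A^*(Z)$, and $i^*i_*$ is multiplication by the Euler class of the normal bundle. We write $e(J)$ for the Euler (top Chern) class of a bundle $J$, and $S_{(p)}$ for $S\otimes\Z_{(p)}$.

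The ring $A^*(BGL_n)$ is the polynomial ring on the Chern classes. By \cite{totaro},
$$A^*(B\,\Z/n)=\Z[t]/(nt),\qquad A^*(B(\Z/p)^2)=\Z[u,v]/(pu,pv),$$
where we identify characters with their first Chern classes. These rings embed in integral cohomology.

Our relations are produced as follows. Let $P\to\cB$ be a smooth projective morphism, with push-forward $\int_P$, and let $J$ be a vector bundle on $P$. Suppose that after a base change $f:\cY\to\cB$ the bundle $J$ has a nowhere vanishing section. Then the pull-back of $e(J)$ is zero, hence
\begin{equation}\label{principle}
f^*\int_P e(J)\,\gamma=0\qquad\text{for all }\gamma\in A^*(P).
\end{equation}

\smallskip

Let $\pi:\cC\to\cM_4$ be the universal curve, $\omega$ its relative canonical bundle, and $E=\pi_*\omega$. Set
$$\la_j=c_j(E),\qquad \la=\la_1,\qquad \zeta=c_1(\omega),\qquad\kappa_j=\pi_*\zeta^{j+1}.$$
Let $i:\cH\to\cM_4$ be the hyperelliptic locus, $\eta=i_*1$, and $\cU=\cM_4\setminus\cH$. We use the following known results.

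\begin{itemize}
\item There is an isomorphism $\det\pi_*\omega^2\cong(\det E)^{13}$ \cite[Theorem 5.10]{stability}.
\item Let $\cW\subset\cC$ be the locus of Weierstrass points of hyperelliptic curves. It is the locus where the map from $\pi^*E$ to the $1$-jets of $\omega$ is not surjective, with multiplicity one \cite[\S7]{mumford}. Thus Porteous' formula gives
\begin{equation}\label{porteous}
[\cW]=15\zeta^3-7\la\zeta^2+3\la_2\zeta-\la_3\in A^3(\cC).
\end{equation}
\item With rational coefficients, $\kappa_1=12\la$ and $\la^2=2\la_2$ \cite[\S5]{mumford}, and $3\kappa_1^2=32\kappa_2\neq0$ \cite{faber4}, \cite{faberconj}. The non-vanishing also holds in rational cohomology, since in \cite{faberconj} it is deduced from an intersection number on $\overline{\cM}_4$ with a class vanishing on the boundary.
\end{itemize}
Pushing (\ref{porteous}) forward we get $10\eta=15\kappa_2-7\la\kappa_1+18\la_2$. Therefore
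\begin{equation}\label{rational}
\la_2=\tfrac12\la^2,\qquad\kappa_2=\tfrac{27}{2}\la^2,\qquad\eta=\tfrac{51}{4}\la^2,\qquad\la^2\neq0\qquad\text{in }A^2(\cM_4)\otimes\Q.
\end{equation}

\smallskip

By \cite[Corollary 4.7]{av}, $\cH$ is the quotient by $GL(V)$ of the set of square-free forms $f\in S^{10}V\otimes(\det V)^{-4}$, where $\dim V=2$. With $c_j=c_j(V)$, the theorem of Edidin and Fulghesu \cite[Theorem 1.1]{ef} reads
\begin{equation}\label{chowH}
A^*(\cH)=\Z[c_1,c_2]/(18c_1,\ 12c_1^2-80c_2).
\end{equation}
We define $\theta:=i_*c_1\in A^3(\cM_4)$.

Let $\cO(1)$ be the tautological quotient of $V$ on the associated $\p^1$-bundle. The universal curve over $\cH$ is the double cover $y^2=f$, where $y$ is a section of $\cO(5)\otimes(\det V)^{-2}$. Hence $\omega=\cO(3)\otimes(\det V)^{-1}$ and $i^*E=S^3V\otimes(\det V)^{-1}$. The conormal bundle of $\cH$ is the anti-invariant part of $\pi_*\omega^2$. This is the direct image of $\cO(1)$, that is $V$. So $i^*i_*$ is multiplication by $c_2$, and $i^*$ is given by
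\begin{equation}\label{restr}
\begin{gathered}
\la\mapsto2c_1,\quad\la_2\mapsto10c_2-c_1^2,\quad\la_3\mapsto10c_1c_2-2c_1^3,\quad\la_4\mapsto9c_2^2-2c_1^2c_2,\\
\eta\mapsto c_2,\quad\theta\mapsto c_1c_2.
\end{gathered}
\end{equation}
For $p\geq7$ the ring $A^*(\cH)_{(p)}$ vanishes in positive degrees. For the other primes (\ref{chowH}) and (\ref{restr}) take the following form.
\begin{equation}\label{tableH}
\begin{array}{c|c|cccccc}
p&A^*(\cH)_{(p)}&\la&\la_2&\la_3&\la_4&\eta&\theta\\ \hline
2&\Z_{(2)}[c_1,c_2]/(2c_1,16c_2)&0&10c_2-c_1^2&0&9c_2^2&c_2&c_1c_2\\
3&\Z_{(3)}[\la]/(9\la)&\la&8\la^2&5\la^3&6\la^4&6\la^2&3\la^3\\
5&\Z_{(5)}[c_2]/(5c_2)&0&0&0&9c_2^2&c_2&0
\end{array}
\end{equation}

\section{Degenerate canonical curves}\label{loci}

In this section $E$ also denotes the universal bundle on $\cB=BGL_4$, and
$$R=A^*(\cB)=\Z[\la,\la_2,\la_3,\la_4].$$
Let $\p\to\cB$ be the $\p^3$-bundle on which $E$ is the space of linear forms, and write $\zeta=c_1(\cO(1))$. The canonical map pulls this class back to the earlier $\zeta$. The Hodge bundle defines a homomorphism $R\to A^*(\cU)$. We denote its kernel by $I$, and our goal is to find elements of $I$.

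\begin{proposition}\label{gen}
The homomorphism $R\to A^*(\cU)$ is surjective. Moreover, there is a torsor $\cY\to\cU$ under a vector bundle, over which the canonical curve is cut out in $\p$ by sections
$$Q\ \text{ of }\ S^2E\otimes(\det E)^{8}\qquad\text{and}\qquad F\ \text{ of }\ S^3E\otimes(\det E)^{-9}.$$
\end{proposition}

\begin{proof}
A non-hyperelliptic canonical curve of genus four is the complete intersection of a quadric and a cubic. So over $\cU$ the maps $S^kE\to\pi_*\omega^k$ are surjective, and
$$N=\Ker(S^2E\to\pi_*\omega^2),\qquad M=\Ker(S^3E\to\pi_*\omega^3)/(N\otimes E)$$
are line bundles. Let $\cY$ be the space of liftings of $M$ to $\Ker(S^3E\to\pi_*\omega^3)$. It is a torsor under $E\otimes N\otimes M^{-1}$. Adjunction gives $\omega=\cO(1)\otimes\det E\otimes N^{-1}\otimes M^{-1}$, so the identification $\omega=\cO(1)$ amounts to an isomorphism $M\cong\det E\otimes N^{-1}$.

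Conversely, take bundles $E$ and $N$ of ranks $4$ and $1$, put $M=\det E\otimes N^{-1}$, and take sections of $S^2E\otimes N^{-1}$ and $S^3E\otimes M^{-1}$ which cut out a family of smooth curves. Then adjunction identifies $\omega$ with $\cO(1)$, and $E$ with the Hodge bundle. The two constructions are inverse to each other. Hence $\cY$ is open in a vector bundle over $B(GL_4\times GL_1)$, and $A^*(\cU)=A^*(\cY)$ is generated by the $\la_j$ and $c_1(N)$. Finally,
$N\cong\det S^2E\otimes(\det\pi_*\omega^2)^{-1}\cong(\det E)^{5-13}$.
\end{proof}

\vspace{2mm}
\noindent{\bf One singular point.}
\vspace{2mm}

Over $\cY$ the pair $(Q,F)$ is a section of the bundle
$$\nu=\big(\cO(2)\otimes(\det E)^8\big)\oplus\big(\cO(3)\otimes(\det E)^{-9}\big)$$
on $\p$. The Chern roots of $\nu$ are $a=2\zeta+8\la$ and $b=3\zeta-9\la$, so
$$a+b=5\zeta-\la,\qquad ab=6(\zeta^2+\la\zeta-12\la^2).$$
For $\gamma\in A^*(\p)$ set $\br\gamma:=\int_\p(\zeta^2+\la\zeta-12\la^2)\gamma\in R$. The integral $\int_\p$ is the coefficient of $\zeta^3$ after reduction modulo $\zeta^4-\la\zeta^3+\la_2\zeta^2-\la_3\zeta+\la_4$. This gives
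\begin{equation}\label{moments}
\begin{gathered}
\br1=0,\qquad\br\zeta=1,\qquad\br{\zeta^2}=2\la,\qquad\br{\zeta^3}=-10\la^2-\la_2,\\
\br{\zeta^4}=-10\la^3-3\la\la_2+\la_3,\qquad\br{\zeta^5}=-10\la^4+7\la^2\la_2+\la_2^2+3\la\la_3-\la_4.
\end{gathered}
\end{equation}

Let $\Omega$ be the relative cotangent bundle of $\p$. Its Chern classes are
$$\la-4\zeta,\qquad\la_2-3\la\zeta+6\zeta^2,\qquad\la_3-2\la_2\zeta+3\la\zeta^2-4\zeta^3.$$
The classes $\sigma_k:=c_k(\Omega-\nu^*)$ satisfy $\sigma_k=c_k(\Omega)+(a+b)\sigma_{k-1}-ab\,\sigma_{k-2}$. Hence $\sigma_1=\zeta$ and
\begin{equation}\label{sigma}
\begin{gathered}
\sigma_2=5\zeta^2-10\la\zeta+72\la^2+\la_2,\\
\sigma_3=\tau+(3\zeta-\la)\sigma_2,\qquad\text{where }\ \tau:=\la_3+216\la^2\zeta-23\la\zeta^2.
\end{gathered}
\end{equation}
From (\ref{moments}) we get $\br{\sigma_2}=0$ and
\begin{equation}\label{values}
\begin{aligned}
\br{\sigma_2\zeta}&=2\la^2-4\la_2,\\
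\br{\sigma_2\zeta^2}&=194\la^3-3\la\la_2+5\la_3,\\
\br{\sigma_2\zeta^3}&=-670\la^4-17\la^2\la_2+4\la_2^2+5\la\la_3-5\la_4,\\
\br{\tau}&=170\la^2,\\
\br{\tau\zeta}&=662\la^3+23\la\la_2+\la_3,\\
\br{\tau\zeta^2}&\equiv\la^2\la_2+\la\la_3\pmod 2.
\end{aligned}
\end{equation}

Now let $P\to\p$ be the bundle of lines in $\nu^*$, let $L$ be the tautological quotient of $\nu$, and put $\xi=c_1(L)$. Let $T$ be the relative tangent bundle of $P$ over $\cB$, which has rank $4$. Let $J$ be the bundle of relative $1$-jets of $L$, an extension of $L$ by $T^*\otimes L$.

\begin{lemma}\label{jets}
The bundle $J$ has a nowhere vanishing section over $\cY$. For $\gamma\in A^*(\p)$ and $j\geq0$,
$$\int_Pe(J)\,\xi^j\gamma=6\br{\sigma_{2+j}\gamma}.$$
\end{lemma}

\begin{proof}
The pair $(Q,F)$ defines a section of $L$, whose value at a point $(x,(\alpha:\beta))$ is $\alpha Q(x)+\beta F(x)$ in a local trivialization. Its $1$-jet vanishes exactly when $Q(x)=F(x)=0$ and $\alpha\,dQ+\beta\,dF=0$ at $x$. This never happens for a smooth curve.

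The relative cotangent bundle of $P\to\p$ has class $a+b-2\xi$, and $(\xi-a)(\xi-b)=0$. Therefore
$$e(J)=\xi(a+b-\xi)\,c_3(\Omega\otimes L)=ab\,c_3(\Omega\otimes L).$$
The push-forward of $\xi^{1+k}$ to $\p$ is $c_k(-\nu^*)$, so that of $\xi^jc_3(\Omega\otimes L)$ is $\sigma_{2+j}$.
\end{proof}

By (\ref{principle}) and (\ref{sigma}) we obtain:

\begin{corollary}\label{one}
The ideal $I$ contains the polynomials
$$\alpha_2=6\br{\sigma_2\zeta},\quad\alpha_3=6\br{\sigma_2\zeta^2},\quad\alpha_4=6\br{\sigma_2\zeta^3},\quad\alpha_2'=6\br\tau,\quad\alpha_3'=6\br{\tau\zeta},$$
whose values are given by {\rm(\ref{values})}.
\end{corollary}

\vspace{2mm}
\noindent{\bf Two singular points.}
\vspace{2mm}

Certain relations of type (\ref{principle}) can be divided by $2$. This is a form of the double point formula, cf.\ \cite[9.3]{fulton}.

\begin{lemma}\label{double}
Let $P\to\cB$ be any smooth projective morphism of relative dimension $d\geq1$, with relative tangent bundle $T$. Let $J$ be a bundle of rank $d+1$ on $P$ which has a nowhere vanishing section after a base change $f:\cY\to\cB$. Then there are classes $\varepsilon_k\in\Ker f^*$, $k\geq1$, such that
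$$2\varepsilon_1=\Big(\int_Pe(J)\Big)^2-\int_Pe(J)c_1(J-T),\qquad2\varepsilon_k=-\int_Pe(J)c_k(J-T)\quad(k\geq2).$$
\end{lemma}

\begin{proof}
The relative Hilbert scheme $P^{[2]}$ of two points is smooth and projective over $\cB$. Let $J^{[2]}$ be the bundle on it whose fiber at $\Xi$ is $H^0(\Xi,J|_\Xi)$. A nowhere vanishing section of $J$ induces one of $J^{[2]}$. So by (\ref{principle}) the class
$$\varepsilon_k:=\int_{P^{[2]}}e(J^{[2]})\,c_1(\cO^{[2]})^{k-1}$$
lies in $\Ker f^*$.

Let $Z$ be the blow-up of $P\times_\cB P$ along the diagonal $\Delta$, with exceptional divisor $D$. It is a double cover of $P^{[2]}$. On $Z$ the bundle $J^{[2]}$ is an extension of $J_1$ by $J_2(-D)$, where $J_1,J_2$ are the pull-backs of $J$ from the two factors. In the same way $c_1(\cO^{[2]})$ pulls back to $-D$. Thus
$$2\varepsilon_k=\int_Ze(J_1)\sum_{j=0}^{d+1}c_{d+1-j}(J_2)(-D)^{j+k-1}.$$
For $m\geq1$ the push-forward of $(-D)^m$ to $P\times_\cB P$ is $-\Delta_*c_{m-d}(-T)$. These terms add up to $-\int_Pe(J)c_k(J-T)$. The exponent $m=0$ occurs only for $k=1$, and it contributes $(\int_Pe(J))^2$.
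\end{proof}

\begin{example}
Let $\cB$ be the projective space of plane cubics, $P=\cB\times\p^2$, and $J$ the bundle of $1$-jets of the universal equation. The formula gives $(144-54)/2=45$ for the degree of $\varepsilon_1$. This is the sum of the classical degrees $21$ and $24$ of the loci of reducible and of cuspidal cubics.
\end{example}

We return to $\cB=BGL_4$, and to $P$ and $J$ as in Lemma \ref{jets}.

\begin{theorem}\label{two}
The ideal $I$ contains
$$\beta_2=540\la^2-60\la_2,\qquad\beta_3=6(815\la^3+6\la\la_2+13\la_3),$$
and an element $\beta_4$ of degree four with $\beta_4\equiv\la_4+\la\la_3+\la^2\la_2\pmod2$.
\end{theorem}

\begin{proof}
We have $\int_Pe(J)=6\br{\sigma_2}=0$, and $R$ is torsion free. So by Lemma \ref{double},
$$\beta_{k+1}:=\frac12\int_Pe(J)c_k(J-T)\in I\qquad(k\geq1).$$
Let $t_1,\ldots,t_4$ be the Chern roots of $T$. Their sum is $(4\zeta-\la)+(2\xi-a-b)=2\xi-\zeta$. The power sums of $J-T$ are $p_k=\xi^k+\sum(\xi-t_j)^k-\sum t_j^k$, hence
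$$p_1=\xi+2\zeta,\qquad p_2=\xi^2+2\xi\zeta,\qquad p_3\equiv\xi^3+\xi^2\zeta+\xi\zeta^2\pmod2.$$
Since $A^*(P)$ is torsion free, Newton's identities give
$$c_1(J-T)=\xi+2\zeta,\qquad c_2(J-T)=\zeta(\xi+2\zeta),\qquad c_3(J-T)\equiv\zeta^2(\xi+2\zeta)\pmod2.$$
All the integrals $\int_Pe(J)\gamma$ are even by Lemma \ref{jets}, so the last congruence determines $\beta_4$ modulo $2$. By the same lemma and (\ref{sigma}),
$$\beta_{k+1}=3\br{(\sigma_3+2\zeta\sigma_2)\zeta^{k-1}}=3\big(\br{\tau\zeta^{k-1}}+5\br{\sigma_2\zeta^k}-\la\br{\sigma_2\zeta^{k-1}}\big)$$
for $k=1,2$, and this holds modulo $2$ for $k=3$. Now substitute (\ref{values}).
\end{proof}

\vspace{2mm}
\noindent{\bf Planes and conics.}
\vspace{2mm}

\begin{theorem}\label{planes}
The ideal $I$ contains
$$\gamma_3=8(1532\la^3+9\la\la_2-\la_3),\qquad\gamma_5=136\la(\la_4+4\la\la_3+16\la^2\la_2+320\la^4),$$
and an element $\delta_4$ of degree four with $\delta_4\equiv\la_4+\la^2\la_2+\la^4\pmod2$.
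\end{theorem}

\begin{proof}
Planes in $\p$ are parametrized by the bundle $\check\p$ of lines $\ell\subset E$, and $W=E/\ell$ is the space of linear forms on the plane. Fix an integer $m$, and indicate tensoring with $(\det E)^m$ by a prime. Put $s=c_1(\ell')$ and $e_j=c_j(E')$. From $c(W')=c(E')/(1+s)$ we get
$$c_3(W')=e_3-e_2s+e_1s^2-s^3,\qquad s\,c_3(W')=e_4.$$
Since $\int_{\check\p}s^3=-1$, it follows that
\begin{equation}\label{planeint}
\int_{\check\p}c_3(W')s^j=1,\ 0,\ 0,\ 0,\ -e_4\qquad\text{for }j=0,1,2,3,4.
\end{equation}

First take $m=4$. The quadric containing a canonical curve is irreducible, so the restriction of $Q$ to planes is a nowhere vanishing section of $S^2W'$. We have
$$e(S^2W')=8c_3(W')\big(c_1(W')c_2(W')-c_3(W')\big)=8c_3(W')(e_1e_2-e_3-e_1^2s+e_1s^2).$$
Apply (\ref{principle}) with $\gamma=1$ and $\gamma=s^2$. By (\ref{planeint}), the classes $8(e_1e_2-e_3)$ and $8e_1e_4$ lie in $I$. These are $\gamma_3$ and $\gamma_5$, because
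\begin{gather*}
e_1=17\la,\qquad e_2=\la_2+108\la^2,\qquad e_3=\la_3+8\la\la_2+304\la^3,\\
e_4=\la_4+4\la\la_3+16\la^2\la_2+320\la^4.
\end{gather*}

Next take $m=-9$. Over $\cY$ multiplication by $Q$ embeds $W_1=W\otimes(\det E)^{-17}$ as a subbundle of $W_3=S^3W\otimes(\det E)^{-9}$. The cubic $F$ defines a section of the quotient, which has rank $7$. If this section vanished at a plane, the curve would contain the conic cut out by $Q$ on that plane. So it vanishes nowhere, and as in (\ref{principle}),
$$\delta_4:=\int_{\check\p}c_7(W_3-W_1)\in I.$$
Modulo $2$, the Chern roots of $W_1$ are those of $W'$. The roots of $W_3$ are, modulo $2$, those of $W'$ taken three times each, together with $c_1(W)-9\la\equiv s+\la$. Hence $c_7(W_3-W_1)\equiv c_3(W')^2(s+\la)$, and (\ref{planeint}) gives $\delta_4\equiv e_4+\la e_3$. For odd $m$ we have $e_3\equiv\la_3+\la^3$ and $e_4\equiv\la_4+\la\la_3+\la^2\la_2$, which proves the claim.
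\end{proof}

\section{Generators and relations for the Chow ring of the moduli stack}\label{moduli}

In this section we calculate $A^*(\cU)$ and then $A^*(\cM_4)$. The plan is the following. Automorphism groups of non-hyperelliptic curves give a homomorphism $\rho$ from $R$ to a product of known rings, and $I\subset\Ker\rho$. Section \ref{loci} bounds $I$ from below. We show, one prime at a time, that the two bounds agree in degrees $\geq3$. Then we show that a class of degree $\geq3$ which is supported on $\cH$ is determined by its restriction to $\cH$. After that, any proposed relation can be tested by substitution. In degree two we use (\ref{rational}) as well.

\begin{discussion}\label{groups}{\bf Eight groups of automorphisms.}
A finite abelian group $G$ acting on a non-hyperelliptic curve $X$ of genus four defines a map $BG\to\cU$. The class $\la_j$ pulls back to the $j$-th elementary symmetric polynomial in the weights of $H^0(X,\omega)$. We use the following curves.

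Bring's curve $\sum x_j=\sum x_j^2=\sum x_j^3=0$ in $\p^4$ is a smooth intersection of a quadric and a cubic in a hyperplane, and $S_5$ acts on it. Both equations are invariant. So by adjunction $H^0(\omega)$ is the standard four-dimensional representation tensored with the sign.

On the other curves the group multiplies coordinates by roots of unity. The weights are read off from the following bases of holomorphic differentials on the smooth models:
$$\begin{array}{ll}
y^4=x^2(x^3-1):&dx/y,\ \ x\,dx/y^2,\ \ x\,dx/y^3,\ \ x^2dx/y^3;\\[2pt]
y^3=x^6-1\ \text{ and }\ y^3=x^5-1:&dx/y,\ \ dx/y^2,\ \ x\,dx/y^2,\ \ x^2dx/y^2;\\[2pt]
(x^3+1)y^3=x^3-1:&x^jy^k\,dx/\big((x^3+1)y^2\big),\ \ j,k\in\{0,1\}.
\end{array}$$
In each case $x$ and $y$ are ratios of differentials, so the curve is not hyperelliptic. We take
\begin{itemize}
\item on Bring's curve, the groups $G_1=\br{(12),(34)}$, $G_2=\br{(12)(34),(13)(24)}$, $G_3=\br{(1234)}$ and $G_8=\br{(12345)}$;
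\item $G_4=\Z/4$ acting on the coordinate $y$ of $y^4=x^2(x^3-1)$;
\item $G_5=(\Z/3)^2$ acting on the coordinates of $y^3=x^6-1$;
\item $G_6=(\Z/3)^2$ acting on the coordinates of $(x^3+1)y^3=x^3-1$;
\item $G_7=\Z/5$ acting on the coordinate $x$ of $y^3=x^5-1$.
\end{itemize}
For suitable generators $t$, or $u$ and $v$, of the character groups we get the following table, in which $w=u+v$ and $z=uv$.
$$\begin{array}{c|c|c|cccc}
&\text{group}&\text{weights}&\la&\la_2&\la_3&\la_4\\ \hline
G_1&(\Z/2)^2&u,\,v,\,w,\,w&w&z+w^2&w^3&zw^2\\
G_2&(\Z/2)^2&0,\,u,\,v,\,w&0&z+w^2&zw&0\\
G_3&\Z/4&0,\,t,\,2t,\,3t&2t&3t^2&2t^3&0\\
G_4&\Z/4&t,\,2t,\,3t,\,3t&t&t^2&3t^3&2t^4\\
G_5&(\Z/3)^2&u,\,v,\,w,\,-w&w&z-w^2&-w^3&-zw^2\\
G_6&(\Z/3)^2&u,\,-u,\,v,\,-v&0&-u^2-v^2&0&u^2v^2\\
G_7&\Z/5&t,\,t,\,2t,\,3t&2t&2t^2&2t^3&t^4\\
G_8&\Z/5&t,\,2t,\,3t,\,4t&0&0&0&-t^4
\end{array}$$
Let $\rho:R\to\prod_jA^*(BG_j)$ be the resulting homomorphism. By construction $I\subset\Ker\rho$. We abbreviate
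$$\Phi:=\la_3+\la^3,\qquad\Psi:=\la_4+\la^2\la_2+\la^4.$$
\end{discussion}

\begin{lemma}\label{detect}
Let $S$ be the quotient of $R$ by a homogeneous ideal contained in $\Ker\rho$. Let $p\in\{2,3,5\}$, and suppose that $S_{(p)}$ satisfies the corresponding condition below.
\begin{itemize}
\item[$(C_2)$] $4\la^2=4\la_2=0$, \ $2\la_3=2\la\la_2=2\la^3$, and $\la\Phi$ and $\Psi$ are divisible by $2$.
\item[$(C_3)$] $3\la^2=3\la_2=3\la_4=0$, \ $\Phi=0$ and $\la\Psi=0$.
\item[$(C_5)$] $5\la^2=5\la_4=0$, and $\la_2$, $\la_3$, $\la\la_4$ are scalar multiples of powers of $\la$.
\end{itemize}
Then $\rho$ is injective on $S^k_{(p)}$ for all $k\geq2$.
\end{lemma}

\begin{proof}
Let $p=2$. The condition on $\Psi$ is a relation of degree four in which $\la_4$ has an invertible coefficient. Hence $S_{(2)}$ is generated by $\la,\la_2,\la_3$, and $S_{(2)}/2S_{(2)}$ is a quotient of $\F_2[\la,\la_2,\la_3]/(\la\Phi)$. On the polynomial ring $\F_2[\la,\la_2,\la_3]$, the restriction to $G_1$ has kernel $(\Phi)$, since $w$ and $z+w^2$ are algebraically independent. The restriction to $G_2$ has kernel $(\la)$, since $z+w^2$ and $zw$ are algebraically independent. These two ideals intersect in $(\la\Phi)$. So an element of $S^k_{(2)}$ killed by $\rho$ lies in $2S^k_{(2)}$.

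By $(C_2)$, the group $2S^k_{(2)}$ is spanned by $2\la^k$ and, if $k$ is even, by $2\la_2^{k/2}$. Both have order at most $2$. On $G_3$ the first restricts to zero and the second does not. On $G_4$ the first is nonzero. So $\rho$ is injective on $2S^k_{(2)}$.

Let $p=3$. In degrees $\geq2$ the ring $S_{(3)}$ is a quotient of $\F_3[\la,\la_2,\la_4]/(\la\Psi)$. On the polynomial ring, the restrictions to $G_5$ and $G_6$ have kernels $(\Psi)$ and $(\la)$, and these intersect in $(\la\Psi)$.

Let $p=5$. Then $S^k_{(5)}$ is spanned over $\F_5$ by $\la^k$ and, if $4\mid k$, by $\la_4^{k/4}$. On $G_8$ only the second is nonzero, and on $G_7$ the first is nonzero.
\end{proof}

\begin{theorem}\label{open}
The Chow ring of the stack of non-hyperelliptic curves of genus four is
$$A^*(\cU)=\Z[\la,\la_2,\la_3,\la_4]/(q_1,\ldots,q_7),$$
where
\begin{gather*}
q_1=12(\la^2-2\la_2),\qquad q_2=516\la^2-12\la_2,\qquad q_3=2\Phi,\qquad q_4=6\la(\la_2+7\la^2),\\
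q_5=\la\Phi,\qquad q_6=15(\la_4-\la^2\la_2-\la^4),\qquad q_7=\la\Psi.
\end{gather*}
The map $\rho$ is injective on $A^k(\cU)$ for $k\geq3$, and on $A^2(\cU)_{(p)}$ for $p=2,3,5$.
\end{theorem}

\begin{proof}
We first check the conditions of Lemma \ref{detect} for $R/I$, using \ref{one}, \ref{two} and \ref{planes}.

Let $p=2$. From $\alpha_2'=1020\la^2$ and $\beta_2$ we get $4\la^2=4\la_2=0$. Then $\beta_3$ gives $2\la_3=2\la^3$, and $\alpha_3'$ gives $2\la_3=2\la\la_2$. Modulo $2$ we have $\delta_4\equiv\Psi$ and $\beta_4+\delta_4\equiv\la\Phi$.

Let $p=3$. The elements $\alpha_2',\alpha_2,\alpha_3',\alpha_4$ show in turn that $3$ kills $\la^2,\la_2,\la_3,\la_4$. Then $\gamma_3$ gives $\Phi=0$, and $\gamma_5$ gives $\la\Psi=0$.

Let $p\geq5$. By $\alpha_2,\alpha_2',\alpha_3'$ we have $\la_2=\la^2/2$ and $85\la^2=0$, and $\la_3$ is a scalar multiple of $\la^3$. The element $\alpha_3-5\alpha_3'$ gives $3175\la^3=0$. Since $\gcd(85,3175)=5$, we get $5\la^3=0$. Now $\alpha_4/6=-\frac{1355}{2}\la^4+5\la\la_3-5\la_4$ shows that $5\la_4=0$. For $p=5$ the element $\gamma_5$ completes the verification of $(C_5)$. For $p\geq7$ we see that $(R/I)_{(p)}$ vanishes in degrees $\geq3$. This proves the statement on $\rho$.

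Next consider $I'=(q_1,\ldots,q_7)$. It is contained in $\Ker\rho$. Indeed, by the table, $\Phi$ restricts to zero except on $G_2$ and $G_3$, where it is killed by $2$ and by $\la$. The class $\Psi$ restricts to zero except on $G_6$ and $G_8$, where it is killed by $15$ and by $\la$. Moreover $q_6=30\la_4-15\Psi$ and $\rho(30\la_4)=0$. For $q_1,q_2,q_4$ one substitutes directly. We also have
\begin{equation}\label{comb}
2q_2-q_1=1020\la^2,\qquad\la q_1+4q_4=180\la^3.
\end{equation}
With these identities one reads off from the $q_j$ that $R/I'$ satisfies $(C_2)$, $(C_3)$ and $(C_5)$, and that $(R/I')_{(p)}$ vanishes in degrees $\geq3$ for $p\geq7$.

Thus for $p=2,3,5$ both $I_{(p)}$ and $I'_{(p)}$ agree with $(\Ker\rho)_{(p)}$ in degrees $\geq2$. For $p\geq7$ they agree in degrees $\geq3$. Both ideals vanish in degrees $\leq1$, since $A^1(\cU)=A^1(\cM_4)$ and $\la$ has infinite order.

There remains degree two for $p\geq7$. The elements $q_1=\alpha_2$ and $q_2=\beta_2-2\alpha_2$ lie in $I$. Conversely, suppose $x\la^2+y\la_2\in I$. In $A^2(\cM_4)$ this class equals $m\eta$ for some $m\in\Z$, so $x+y/2=51m/4$ by (\ref{rational}). Modulo $I'_{(p)}$ it is therefore $\frac{51m}{4}\la^2$, which is zero by (\ref{comb}). Hence $I=I'$.
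\end{proof}

\begin{discussion}\label{hyp}{\bf Classes supported on the hyperelliptic locus.}
Let $K=i_*A^*(\cH)$ be the kernel of $A^*(\cM_4)\to A^*(\cU)$. Put $\mu=10\eta-\la_2$. By (\ref{restr}) we have $i^*\eta=c_2$ and $i^*\mu=c_1^2$. By the projection formula, $K$ is spanned by the classes $\eta^{j+1}\mu^l$ and $\theta\eta^j\mu^l$. Hence $K=(\eta,\theta)$, and $A^*(\cM_4)$ is generated by $\la,\la_2,\la_3,\la_4,\eta,\theta$. We also note that $\la\eta=2\theta$ and $18\theta=0$.

By (\ref{rational}), the group $K^2=\Z\eta$ is infinite cyclic. So a class of degree two vanishes as soon as it vanishes on $\cU$ and vanishes rationally. This gives
\begin{equation}\label{deg2}
12(\la^2-2\la_2)=0,\qquad516\la^2-12\la_2=40\eta,\qquad\text{and hence}\quad1020\la^2=80\eta
\end{equation}
in $A^2(\cM_4)$.

In higher degrees we want to recover a class in $K$ from its restriction to $\cH$. The difficulty is at the prime $3$. There the normal Euler class is $6\la^2$ by (\ref{tableH}), and it is a zero-divisor in every degree. The next lemma supplies the missing relation.
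\end{discussion}

\begin{lemma}\label{nine}
In $A^*(\cM_4)_{(3)}$ we have $9\la^3=0$.
\end{lemma}

\begin{proof}
Pull $\p$ back to $\cM_4$, and let $\phi:\cC\to\p$ be the canonical map. Over $\cU$ the class $\phi_*1$ equals $ab$. The part of $\p$ over $\cH$ is irreducible of codimension two, so $\phi_*1=ab+m\eta$ for some $m\in\Z$. Integrating against $\zeta^3$ gives $\kappa_2=-60\la^2-6\la_2+m\eta$, and (\ref{rational}) forces $m=6$. So for any polynomial $\gamma$ in $\zeta$ and the $\la_j$,
\begin{equation}\label{push}
\pi_*\gamma=6\br\gamma+6\eta\int_\p\gamma\qquad\text{in }A^*(\cM_4).
\end{equation}
In particular $\kappa_1=12\la$ integrally. We apply (\ref{push}) to two identities on $\cC$.

Over $\cU$ the virtual bundle $\Omega-\nu^*$ restricts to the line bundle $\omega$ on the curve, so $\sigma_2$ vanishes there. Since $\pi^{-1}\cH$ is irreducible of codimension two, $\sigma_2=n\,\pi^*\eta$ on $\cC$ for some $n\in\Z$. Multiplying by $\zeta$ and applying (\ref{push}) gives $\alpha_2+30\eta=6n\eta$. As $\alpha_2=0$ by (\ref{deg2}), we get $n=5$. Multiplying by $\zeta^2$ instead gives $\alpha_3-30\la\eta=60\la\eta$. Since $90\la\eta=180\theta=0$, we obtain
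\begin{equation}\label{first}
6(194\la^3-3\la\la_2+5\la_3)=0.
\end{equation}

The second identity is (\ref{porteous}). On the universal curve over $\cH$, let $h$ be the class of the tautological quotient of $V$. The divisor $\cW$ is given there by $y=0$, so its class is $5h-2c_1$, while $\zeta=3h-c_1$. As $\pi_*h=2$ and $\pi_*h^2=2c_1$, we find
$$\pi_*([\cW]\zeta)=i_*(30c_1-22c_1)=8\theta=4\la\eta.$$
On the other hand, (\ref{porteous}), (\ref{push}) and (\ref{moments}) give
$$\pi_*([\cW]\zeta)=6(-80\la^3-32\la\la_2+14\la_3)+48\la\eta.$$
Therefore
\begin{equation}\label{second}
6(-80\la^3-32\la\la_2+14\la_3)+44\la\eta=0.
\end{equation}

After localizing at $3$, (\ref{deg2}) says that $6\la_2=3\la^2$ and $4\eta=51\la^2$. So (\ref{first}) and (\ref{second}) become
$$1155\la^3+30\la_3=0,\qquad-15\la^3+84\la_3=0.$$
Fourteen times the first equation minus five times the second is $16245\la^3=0$, and $16245=9\cdot5\cdot19^2$.
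\end{proof}

\begin{proposition}\label{patch}
The restriction $i^*$ is injective on $K^k$ for $k\geq3$.
\end{proposition}

\begin{proof}
We localize at a prime $p$. For $p\geq7$ we have $K^k_{(p)}=0$. For $p=2$ and $p=5$, table (\ref{tableH}) shows that multiplication by $c_2$ is injective on $A^{k-2}(\cH)_{(p)}$, and this multiplication is $i^*i_*$.

For $p=3$ the group $A^{k-2}(\cH)_{(3)}$ is generated by $\la^{k-2}$. So $K^k_{(3)}$ is generated by $\la^{k-2}\eta=\frac{51}{4}\la^k$, that is, by $3\la^k$. This class is killed by $3$ according to Lemma \ref{nine}, and its restriction to $\cH$ is nonzero.
\end{proof}

\begin{theorem}\label{main}
The integral Chow ring of the moduli stack of smooth curves of genus four is
$$A^*(\cM_4)=\Z[\la,\la_2,\la_3,\la_4,\eta,\theta]/(r_1,\ldots,r_{15}),$$
where $\la=\la_1$, $\deg\la_j=j$, $\deg\eta=2$, $\deg\theta=3$, and
\begin{align*}
r_1&=12(\la^2-2\la_2),& r_8&=\la\eta-2\theta,\\
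r_2&=516\la^2-12\la_2-40\eta,& r_9&=6\theta,\\
r_3&=2(\la_3+\la^3+\theta),& r_{10}&=3\la\theta,\\
r_4&=6\la(\la_2+7\la^2),& r_{11}&=6\eta(\la_2-10\eta),\\
r_5&=\la(\la_3+\la^3+\theta),& r_{12}&=3\la_3\eta,\\
r_6&=15(\la_4-\la^2\la_2-\la^4-9\eta^2),& r_{13}&=3\la_3\theta,\\
r_7&=\la(\la_4+\la^2\la_2+\la^4-\la^2\eta),& r_{14}&=\theta^2+\eta^2(\la_2-10\eta),\\
&& r_{15}&=\eta(\la_4-9\eta^2).
\end{align*}
\end{theorem}

\begin{proof}
The six classes generate the ring by \ref{hyp}, and $r_1,r_2$ vanish by (\ref{deg2}). Setting $\eta=\theta=0$ turns $r_j$ into $q_j$ for $j\leq7$, and into $0$ for $j\geq8$. So the value of each $r_j$ lies in $K$. Substitution from (\ref{tableH}) shows that each $r_j$ restricts to zero on $\cH$. By Proposition \ref{patch}, the relations $r_3,\ldots,r_{15}$ hold as well.

Let $S$ be the ring on the right hand side, and let $K'=(\eta,\theta)\subset S$. We have a surjection $S\to A^*(\cM_4)$, which induces an isomorphism $S/K'\to A^*(\cU)$ by Theorem \ref{open}. So its kernel lies in $K'$. In degree two $K'$ is generated by $\eta$, whose image has infinite order. It remains to show that $K'\to A^*(\cH)$ is injective in degrees $k\geq3$. We localize at a prime $p$.

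Let $p=2$. By $r_8$, $r_9$, $r_{10}$, $r_{12}$ and $r_{13}$, we have $2\theta=0$, and both $\la$ and $\la_3$ annihilate $K'$. The relation $r_6$ eliminates $\la_4$, and $r_{14}$ eliminates $\theta^2$. Thus $K'$ is spanned by the classes $\eta^{j+1}\mu^l$ and $\theta\eta^j\mu^l$, where again $\mu=10\eta-\la_2$. They restrict to the distinct monomials $c_1^{2l}c_2^{j+1}$ and $c_1^{2l+1}c_2^{j+1}$. Those which involve $\theta$ or $\mu$ are killed by $2$, by $r_9$ and $r_{11}$. Finally $\eta r_1$ gives $8\eta\la_2=0$, and together with $r_{11}$ this gives $16\eta^2=0$. So in degrees $\geq3$ the order of each spanning class divides the order of its image. Since $A^*(\cH)_{(2)}$ is the direct sum of the cyclic groups generated by the monomials, the restriction is injective.

Let $p=3$. By $2r_2-r_1$ and $r_8$ we have $\eta=\frac{51}{4}\la^2$ and $\theta=\frac{51}{8}\la^3$, so $K'=(3\la^2)$. By $r_1$, $r_3$ and $r_6$, each $3\la_j$ is a scalar multiple of $3\la^j$. Hence $K'$ is generated in degree $k$ by $3\la^k$. This class is killed by $3$, since $\la r_1+4r_4=180\la^3$. Its restriction is nonzero.

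Let $p\geq5$. By $r_9$, $r_8$, $r_1$ and $r_{12}$, we have $\theta=0$, and $\la,\la_2,\la_3$ annihilate $\eta$. By $r_{15}$ the ideal $K'$ is spanned by the powers of $\eta$, and $r_{11}$ gives $5\eta^2=0$. So for $p\geq7$ it vanishes in degrees $\geq3$. For $p=5$ the class $\eta^j$ restricts to $c_2^j\neq0$.
\end{proof}

\begin{corollary}\label{low}
We have
$$A^2(\cM_4)\cong\Z\oplus\Z/4\oplus\Z/60,\qquad A^3(\cM_4)\cong(\Z/2)^2\oplus\Z/6\oplus\Z/180.$$
\end{corollary}

\begin{proof}
In degree two the matrix of relations has rows $(12,-24,0)$ and $(516,-12,-40)$. Its entries have greatest common divisor $4$, and its $2\times2$ minors have greatest common divisor $240$. In degree three we eliminate $\la\eta$ by $r_8$, and take the generators
$$\la_3+\la^3+\theta,\qquad\theta-30\la^3,\qquad\la(\la_2+7\la^2),\qquad\la^3.$$
The relations $\la r_1,\la r_2,r_3,r_4,r_9$ say exactly that these are killed by $2$, $2$, $6$ and $180$.
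\end{proof}

\begin{discussion}\label{cycle}{\bf The cycle class map.}
The integral cohomology of the stack $\cM_4$ is that of the mapping class group $\Gamma_4$. To compare it with the Chow ring, we observe that the positive degree part of $A^*(\cH)$ is also detected by finite abelian groups.

A group acting on a basis $x_0,x_1$ of $V$ with weights $u,v$ fixes the monomial $x_0^jx_1^{10-j}\in S^{10}V\otimes(\det V)^{-4}$ if $(j-4)u+(6-j)v=0$. Thus $x_0^{10}+x_1^{10}$ is fixed by $(\Z/2)^2$ with independent weights, and by $\Z/5$ with weights $t,-t$. With weights $3t,5t$, the group $\Z/9$ fixes $x_0^9x_1+x_1^{10}$, and $\Z/16$ fixes $x_0^9x_1+x_0x_1^9$.

In positive degrees the first group detects $A^*(\cH)/2=\F_2[c_1,c_2]$. The last group, on which $c_2=-t^2$, detects $2A^*(\cH)_{(2)}$, which is spanned by the classes $2c_2^j$. On $\Z/9$ we have $c_1=-t$, and on $\Z/5$ we have $c_2=-t^2$. So these two groups detect the localizations at $3$ and $5$.
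\end{discussion}

\begin{theorem}\label{inj}
For $k\geq3$, a class in $A^k(\cM_4)$ vanishes if its restriction to every finite abelian group of automorphisms vanishes, and $720\,A^k(\cM_4)=0$. The cycle class map
$$A^*(\cM_4)\to H^{2*}(\Gamma_4,\Z)$$
is injective in all degrees.
\end{theorem}

\begin{proof}
By \ref{open}, \ref{patch} and \ref{cycle}, the group $A^k(\cM_4)$, $k\geq3$, embeds in the product of the groups $A^k(BG)$, where $G$ runs over the twelve groups above. Their exponents divide $720$, and their Chow rings embed in cohomology. This proves everything for $k\geq3$.

Since $\la^2\neq0$ in rational cohomology, the cycle class map is injective on $A^1(\cM_4)=\Z\la$, and a class $x\in A^2(\cM_4)$ in its kernel is torsion. So $60x=0$. The restriction of $x$ to $\cU$ is killed by $\rho$, hence it is zero by Theorem \ref{open}. Thus $x$ is a torsion element of $\Z\eta$, and $x=0$.
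\end{proof}

\begin{remark}
By Corollary \ref{low}, Theorem \ref{inj} and the universal coefficient theorem, the homology group $H_3(\Gamma_4,\Z)$ contains a subgroup isomorphic to $\Z/4\oplus\Z/60$.
\end{remark}

\begin{remark}
For $g=2,3$ the Chern classes of the Hodge bundle generate $A^*(\cM_g)$ \cite{vistoli}, \cite{bishop}. This fails for $g=4$, even if the $\kappa$ classes are added. Indeed, every $\kappa_j$ is divisible by $6$ according to (\ref{push}). So by (\ref{tableH}) the subring generated by the $\la$ and $\kappa$ classes maps into the subring $\F_2[c_1^2]$ of $A^*(\cH)/2$, and it contains neither $\eta$ nor $\theta$. The same table shows that $\theta$ is not a polynomial in $\eta$ and the $\la_j$.
\end{remark}

\begin{remark}
By (\ref{tableH}), the table in \ref{groups} and the injectivity statements above, every positive power of $\la_4$ has order $16\cdot3\cdot5=240$. Also $\la^2-2\la_2$ has order $12$, by $r_1$ and the rows $G_4$ and $G_6$. These values agree with \cite[Theorem 1.2 and Corollary 1.4]{bz}. We did not use that paper, so the agreement is an independent check on the calculation.
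\end{remark}

\end{document}
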